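\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem \ref{t.LLP}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pmean}{pm}
\DeclareMathOperator{\smean}{sm}
\DeclareMathOperator{\gmean}{gm}

\begin{document}

\title{An Elementary Proof of the Law of Large Permanents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Law of Large Permanents of Bochi, Iommi, and Ponce says that the permanental means of matrices sampled along two ergodic orbits converge almost surely to a scaling mean. We give a short self-contained proof. It rests on one consequence of Taylor's formula: near the doubly stochastic matrices, the scaling mean and the arithmetic mean differ by a second order term. The van der Waerden and Bregman inequalities are not used, and nothing is discretized. The argument also yields the extension to $\N^2$-actions due to Balogh and Nguyen.
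\end{abstract}

\maketitle

\section{Introduction}

\subsection{Two means}

The \emph{permanental mean} of a positive $n\times n$ matrix $A=(a_{ij})$ is
\[
\pmean(A)\coloneqq\left(\frac{\per A}{n!}\right)^{1/n},
\qquad\text{where}\quad
\per A\coloneqq\sum_{\sigma\in S_n}\prod_{i=1}^n a_{i,\sigma(i)} .
\]

The second mean is defined for functions. Let $(X,\mu)$ and $(Y,\nu)$ be probability spaces, and write $\av{h}\coloneqq\int h\dd(\mu\times\nu)$. We regard functions on $X$ or on $Y$ as functions on the product. Let $\cB(\mu\times\nu)$ be the set of positive measurable functions on $X\times Y$ whose logarithm is essentially bounded. The \emph{scaling mean} of $f\in\cB(\mu\times\nu)$ is
\begin{equation}\label{e.sm}
\smean(f)\coloneqq\inf_{\varphi,\psi}\frac{\av{\varphi f\psi}}{\gmean(\varphi)\gmean(\psi)},
\qquad\text{where}\quad \gmean(\varphi)\coloneqq e^{\av{\log\varphi}},
\end{equation}
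and $\varphi=\varphi(x)$, $\psi=\psi(y)$ range over positive functions with integrable logarithm. An $n\times n$ matrix is a function on the product of two $n$-point sets with uniform measures, so it has a scaling mean too.

\subsection{The Law of Large Permanents}

Bochi, Iommi, and Ponce introduced these means and related them by the following ergodic theorem \cite[Theorem~4.1]{BIP}.

\begin{maintheorem}
Let $T$ and $S$ be ergodic measure preserving transformations of $(X,\mu)$ and $(Y,\nu)$, and let $f\in\cB(\mu\times\nu)$. Then for $\mu\times\nu$-almost every $(x,y)$,
\[
\lim_{n\to\infty}\pmean\Big(\big(f(T^ix,S^jy)\big)_{i,j=0}^{n-1}\Big)=\smean(f).
\]
\end{maintheorem}

In \cite{BIP} the spaces are assumed to be Lebesgue spaces; we will not need this.

\subsection{Earlier proofs}

We know of two proofs. Both begin by scaling $f$ to a doubly stochastic function, and so will we. The difficulty comes afterwards: the sampled matrices are only approximately doubly stochastic, and their permanents must be estimated from both sides.

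The original proof \cite{BIP} replaces $f$ by a step function and compares the resulting matrices with Kronecker products. It uses regularity estimates for the permanent, the ergodic theorem for $\N^2$-actions, and a limit formula which is the core of Friedland's work \cite{Fr} on the van der Waerden conjecture.

Balogh and Nguyen \cite{BN} proved a more general statement, conjectured in \cite{BIP}. They correct the sampled matrix to an exactly doubly stochastic one by a combinatorial procedure, and control the error with the regularity estimate \cite[Lemma~4.4]{BIP}. They then bound the permanent from below by the Egorychev--Falikman theorem \cite{Eg,Fa}, and from above by Bregman's theorem \cite{Br}.

Related results include Mukherjee's limit for continuous functions sampled on a regular grid \cite{Mu}, obtained from a large deviation principle, and McCullagh's much finer asymptotic formula for doubly stochastic matrices \cite{Mc}; for the latter see also \cite[\S~3]{DW} and \cite{OS}.

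\subsection{The present proof and its sources}

Let $\Delta(A)$ be the mean square deviation from $1$ of the row means of $A$, plus the same quantity for the columns. Our tool is Lemma~\ref{l.key}: for matrices with entries in a fixed compact subset of $(0,\infty)$,
\begin{equation}\label{e.idea}
\log\smean(A)=\av{A}-1+O\big(\Delta(A)\big),
\end{equation}
uniformly in the size of $A$. We apply it twice. For a minor of a doubly stochastic matrix the right hand side is $O(n^{-2})$, and induction on $n$ then shows that the two means of a large matrix are close. For the sampled matrices the right hand side tends to $0$, and this identifies the limit.

The only properties of the permanent that enter are homogeneity and expansion along a row. Beyond basic measure theory, we use just Birkhoff's ergodic theorem and the weak compactness of closed bounded convex sets in Hilbert space.

Several ingredients have precedents. The comparison of the two means (Proposition~\ref{p.compare}) is known, and follows with better constants from the Egorychev--Falikman and Bregman theorems; compare \cite[\S~4]{BN}. The scheme by which we prove it, expanding and then rescaling the almost stochastic minors, was used by Barvinok and Samorodnitsky \cite{BS} for matchings in hypergraphs; see also \cite{Ba} and Gurvits's induction on capacity \cite{Gu}. Estimates akin to \eqref{e.idea} for almost stochastic matrices appear in \cite{BS,KLR,DW}. What we add is a proof of \eqref{e.idea} in a few lines, with no smallness hypothesis on any row or column, and the observation that in this form it settles both the combinatorial and the dynamical parts of the theorem.

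\subsection{Organization of the paper}

Section~\ref{s.scaling} deals with the scaling mean, and Section~\ref{s.compare} compares it with the permanental mean. Theorem~\ref{t.LLP} is proved in Section~\ref{s.LLP}. Section~\ref{s.actions}, which is not needed for that proof, treats $\N^2$-actions.

\medskip

Products, exponentials, and inequalities of matrices are always understood \emph{entrywise}. For $\lambda\ge1$, a matrix is \emph{$\lambda$-bounded} if its entries lie in $[\lambda^{-1},\lambda]$. The letters $u$ and $v$ denote functions of the first and of the second variable, respectively.

\section{The scaling mean}\label{s.scaling}

\subsection{Sinkhorn decompositions}

A \emph{scaling} of $f\in\cB(\mu\times\nu)$ is a function $fe^{u+v}$ with $u$, $v$ bounded. Directly from the definitions, both means are homogeneous:
\begin{equation}\label{e.homog}
\smean(fe^{u+v})=e^{\av{u+v}}\smean(f),\qquad
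\pmean(Ae^{u+v})=e^{\av{u+v}}\pmean(A).
\end{equation}
The \emph{row means}, the \emph{column means}, and the \emph{defect} of $f$ are
\[
r(x)\coloneqq\int f(x,\cdot)\dd\nu,\qquad
c(y)\coloneqq\int f(\cdot,y)\dd\mu,\qquad
\Delta(f)\coloneqq\av{(r-1)^2}+\av{(c-1)^2}.
\]
We call $f$ \emph{doubly stochastic} if $\Delta(f)=0$. With this normalization, the rows and columns of a doubly stochastic $n\times n$ matrix add up to $n$. By Fubini's theorem, for integrable $u$ and $v$ we have
\begin{equation}\label{e.fubini}
\av{f\cdot(u+v)}=\av{u+v}+\av{(r-1)u}+\av{(c-1)v}.
\end{equation}

The following fact goes back to Sinkhorn \cite{Si} for matrices; for functions see \cite[\S~3]{BIP} and the references there. We include a proof by the standard variational method (cf.\ \cite{MO,DG}), which covers both cases at once.

\begin{proposition}\label{p.sinkhorn}
Every $f\in\cB(\mu\times\nu)$ can be written as $f=ge^{u+v}$ with $u$, $v$ bounded and $g$ doubly stochastic. For any such decomposition,
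\[
\smean(g)=1\qquad\text{and}\qquad\log\smean(f)=\av{u+v}.
\]
\end{proposition}

\begin{proof}
Let $L\coloneqq\|\log f\|_\infty$, and for bounded $u$, $v$ let
\[
F(u,v)\coloneqq\av{fe^{-u-v}+u+v}.
\]
For $a>0$, the function $t\mapsto ae^{-t}+t$ has its unique minimum at $\log a$. Hence the a.e.\ unique minimizers of $F(\cdot,v)$ and of $F(u,\cdot)$ are given, respectively, by
\begin{equation}\label{e.best}
u(x)=\log\int f(x,\cdot)\,e^{-v}\dd\nu,\qquad
v(y)=\log\int f(\cdot,y)\,e^{-u}\dd\mu .
\end{equation}
Given any pair $(u,v)$, move a constant from $v$ to $u$ so that $\av{e^{-v}}=1$. Then replace $u$ using the first formula, and afterwards $v$ using the second. These operations do not increase $F$, and they produce a pair in
\[
C\coloneqq\{(u,v) : |u|\le L,\ |v|\le 2L\}\subset L^2(\mu)\times L^2(\nu).
\]
On the closed bounded convex set $C$ the function $F$ is convex and Lipschitz, so its sublevel sets in $C$ are weakly compact. Thus $F$ attains a minimum on $C$, which is a minimum among all bounded pairs. A minimizing pair satisfies both equations \eqref{e.best}, and they say that $g\coloneqq fe^{-u-v}$ is doubly stochastic.

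To compute $\smean(g)$ we may restrict \eqref{e.sm} to $\gmean(\varphi)=\gmean(\psi)=1$. The inequality $t\ge1+\log t$ and identity \eqref{e.fubini} give
\[
\av{\varphi g\psi}\ge\av{g\cdot(1+\log\varphi+\log\psi)}=1,
\]
with equality for $\varphi=\psi=1$. So $\smean(g)=1$, and \eqref{e.homog} gives $\smean(f)$.
\end{proof}

\subsection{Cross ratios}

A positive square matrix $A$ has \emph{cross ratios at most $K$} if
\begin{equation}\label{e.cross}
K^{-1}a_{il}\,a_{kj}\le a_{ij}\,a_{kl}\le K a_{il}\,a_{kj}\qquad\text{for all } i,j,k,l.
\end{equation}
This condition, familiar from the theory of Hilbert's projective metric, forces $K\ge1$ and is inherited by scalings and by submatrices. A $\lambda$-bounded matrix satisfies it with $K=\lambda^4$. In the other direction:

\begin{lemma}\label{l.cross}
A doubly stochastic matrix with cross ratios at most $K$ is $K$-bounded.
\end{lemma}

\begin{proof}
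Average \eqref{e.cross} over $k$ and $l$.
\end{proof}

\subsection{A second order estimate}

\begin{lemma}\label{l.key}
If $A$ has cross ratios at most $K$ and entries at least $1/K$, then
\[
\av{A}-1-\frac K2\,\Delta(A)\le\log\smean(A)\le\av{A}-1 .
\]
\end{lemma}

\begin{proof}
Taking $\varphi=\psi=1$ in \eqref{e.sm} gives $\log\smean(A)\le\log\av{A}\le\av{A}-1$.

For the lower bound, use Proposition~\ref{p.sinkhorn} to write $A=Be^{w}$, where $B$ is doubly stochastic, $w=u+v$, and $\av{w}=\log\smean(A)$. Moving a constant from $u$ to $v$, we may assume that $\av{u}=0$, so that $\av{w^2}=\av{u^2}+\av{v^2}$.

As $t$ goes from $0$ to $1$, each entry of $Ae^{-tw}$ moves monotonically from an entry of $A$ to an entry of $B$. Both are at least $1/K$, the latter by Lemma~\ref{l.cross}. So the second derivative of $Ae^{-tw}$ with respect to $t$ is at least $w^2/K$ on $[0,1]$, and Taylor's formula gives
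\[
B\ge A-Aw+\frac{w^2}{2K}.
\]
Averaging the entries and using \eqref{e.fubini}, we obtain
\[
1\ge\av{A}-\av{w}
+\Big\langle\frac{u^2}{2K}-(r-1)u\Big\rangle
+\Big\langle\frac{v^2}{2K}-(c-1)v\Big\rangle ,
\]
where $r$ and $c$ are the row and column means of $A$. Since $\frac{t^2}{2K}-st\ge-\frac K2s^2$ for all real $s$ and $t$, the last two terms add up to at least $-\frac K2\Delta(A)$.
\end{proof}

\section{From the scaling mean to the permanental mean}\label{s.compare}

Here are the two applications of Lemma~\ref{l.key}. The first follows the inductive scheme of \cite{BS}. Let $H_m\coloneqq1+\frac12+\dots+\frac1m$, with $H_0\coloneqq0$.

\begin{proposition}\label{p.compare}
If a positive $n\times n$ matrix $A$ has cross ratios at most $K$, then
\[
n\left|\log\frac{\pmean(A)}{\smean(A)}\right|\le 2K^3H_{n-1}.
\]
\end{proposition}

\begin{proof}
We fix $K$ and use induction on $n$. For $n=1$ the two means coincide. Let $n=m+1\ge2$. Scaling changes neither the cross ratios nor the quotient of the means. So by Proposition~\ref{p.sinkhorn} we may assume that $A$ is doubly stochastic, with $\smean(A)=1$. By Lemma~\ref{l.cross}, $A$ is then $K$-bounded; in particular $|a_{ij}-1|\le K$ for all $i$, $j$.

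Let $A_j$ be the $m\times m$ matrix left after removing the first row and the $j$-th column of $A$. Its row means, column means, and overall mean are
\[
1+\frac{1-a_{ij}}{m}\quad(i\ne1),\qquad
1+\frac{1-a_{1l}}{m}\quad(l\ne j),\qquad
\frac{n^2-2n+a_{1j}}{m^2}=1+\frac{a_{1j}-1}{m^2}.
\]
Thus $\Delta(A_j)\le2K^2/m^2$ and $|\av{A_j}-1|\le K/m^2$. Since $A_j$ is $K$-bounded and has cross ratios at most $K$, Lemma~\ref{l.key} gives
\[
|\log\smean(A_j)|\le\frac{K+K^3}{m^2}\le\frac{2K^3}{m^2}.
\]
By the induction hypothesis,
\[
m\,|\log\pmean(A_j)|\le2K^3H_{m-1}+\frac{2K^3}{m}=2K^3H_m .
\]
Dividing the expansion $\per A=\sum_ja_{1j}\per A_j$ by $n!$, we get
\[
\pmean(A)^n=\sum_{j=1}^n\frac{a_{1j}}{n}\,\pmean(A_j)^m .
\]
This is a convex combination of numbers in the interval $[e^{-2K^3H_m},e^{2K^3H_m}]$, so it lies in that interval too.
\end{proof}

\begin{corollary}\label{c.almost}
Fix $\lambda\ge1$, and for each $n$ let $M_n$ be a $\lambda$-bounded $n\times n$ matrix. If $\Delta(M_n)\to0$, then $\pmean(M_n)\to1$.
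\end{corollary}

\begin{proof}
Let $K\coloneqq\lambda^4$. By the Cauchy--Schwarz inequality, $|\av{M_n}-1|\le\Delta(M_n)^{1/2}$. Hence $\smean(M_n)\to1$ by Lemma~\ref{l.key}. Since $H_{n-1}/n\to0$, Proposition~\ref{p.compare} gives $\pmean(M_n)/\smean(M_n)\to1$.
\end{proof}

The case $\Delta(M_n)=0$ is \cite[Conjecture~6.2]{BIP}, which was proved in \cite{BN}.

\section{The Law of Large Permanents}\label{s.LLP}

\subsection{Statement}

Let $T$ and $S$ be measure preserving transformations of the probability spaces $(X,\mu)$ and $(Y,\nu)$, and write
\[
\Box_nf(x,y)\coloneqq\big(f(T^ix,S^jy)\big)_{i,j=0}^{n-1}.
\]
(The matrix displayed in \cite{BIP} is the transpose, which has the same permanent.) In this notation the theorem reads:

\begin{theorem}[Bochi--Iommi--Ponce]\label{t.LLP}
For ergodic $T$ and $S$ and every $f\in\cB(\mu\times\nu)$, we have $\pmean(\Box_nf)\to\smean(f)$ almost everywhere.
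\end{theorem}

\subsection{A preliminary from Ergodic Theory}

Let $\tau$ be a measure preserving transformation of a probability space $(\Omega,\PP)$. Birkhoff's theorem states that, for integrable $h$, the averages $\frac1n\sum_{i<n}h\circ\tau^i$ converge a.e.\ to the conditional expectation of $h$ given the $\tau$-invariant sets. This limit has the same integral as $h$, and is constant if $\tau$ is ergodic. We need the following special case of a theorem of Maker \cite{Ma}, in which $\tau$ need not be ergodic.

\begin{lemma}\label{l.maker}
If $h_n\ge0$ are uniformly bounded measurable functions and $h_n\to0$ a.e., then $\frac1n\sum_{i<n}h_n\circ\tau^i\to0$ a.e.
\end{lemma}

\begin{proof}
Let $\ell\ge0$ be the upper limit of these averages. For each $N$, the function $\ell$ is a.e.\ at most the limit of the Birkhoff averages of $\sup_{n\ge N}h_n$. So $\int\ell\dd\PP\le\int\sup_{n\ge N}h_n\dd\PP$, which tends to $0$ as $N\to\infty$ by dominated convergence.
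\end{proof}

\subsection{Proof of Theorem~\ref{t.LLP}}

\subsubsection{First step: Reduction to a doubly stochastic function}

For almost every $(x,y)$, all the points $(T^ix,S^jy)$ avoid a given null set. So we may assume that $\log f$ is bounded everywhere. Following \cite{BIP}, write $f=ge^{u+v}$ as in Proposition~\ref{p.sinkhorn}; then $\lambda^{-1}\le g\le\lambda$ for some $\lambda\ge1$. By \eqref{e.homog},
\[
\log\pmean(\Box_nf(x,y))=\log\pmean(\Box_ng(x,y))+\frac1n\sum_{i<n}u(T^ix)+\frac1n\sum_{j<n}v(S^jy).
\]
By Birkhoff's theorem, the sum of the last two terms converges a.e.\ to $\av{u+v}=\log\smean(f)$. It remains to prove that $\pmean(\Box_ng)\to1$ a.e. By Corollary~\ref{c.almost}, it suffices to show that $\Delta(\Box_ng)\to0$ a.e.

\subsubsection{Second step: The defect tends to zero}

The mean of the $i$-th row of $\Box_ng(x,y)$ is $R_n(T^ix,y)$, where
\[
R_n(x,y)\coloneqq\frac1n\sum_{j<n}g(x,S^jy).
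\]
For almost every $x$ we have $\int g(x,\cdot)\dd\nu=1$. Since $S$ is ergodic, the theorems of Birkhoff and Fubini give $R_n\to1$ a.e.\ on $X\times Y$. Lemma~\ref{l.maker}, with $h_n=(R_n-1)^2$ and $\tau(x,y)=(Tx,y)$, yields
\[
\frac1n\sum_{i<n}\big(R_n(T^ix,y)-1\big)^2\to0\qquad\text{for a.e.\ }(x,y).
\]
This is the contribution of the rows to $\Delta(\Box_ng(x,y))$. Exchanging the roles of the two variables shows that the contribution of the columns also tends to zero. \qed

\section{An extension: actions of \texorpdfstring{$\N^2$}{N2}}\label{s.actions}

Now let $T$ and $S$ be commuting measure preserving transformations of a single probability space $(\Omega,\PP)$. Let $\cA_1$ and $\cA_2$ be the $\sigma$-algebras of sets invariant, modulo null sets, under $T$ and under $S$. Assume that the action is ergodic, that is, $\cA_1\cap\cA_2$ is trivial. Define $\smean_{\cA_1,\cA_2}(f)$ by formula \eqref{e.sm}, with integrals taken with respect to $\PP$, and with $\varphi$ and $\psi$ measurable with respect to $\cA_1$ and $\cA_2$, respectively. The following statement is \cite[Conjecture~6.1]{BIP} and the main result of \cite{BN}.

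\begin{theorem}[Balogh--Nguyen]
If $\log f\in L^\infty(\PP)$, then for $\PP$-almost every $\omega$,
\[
\lim_{n\to\infty}\pmean\Big(\big(f(T^iS^j\omega)\big)_{i,j=0}^{n-1}\Big)=\smean_{\cA_1,\cA_2}(f).
\]
\end{theorem}

\begin{proof}
If $v$ is bounded and $\cA_2$-measurable, the limit $\E(v|\cA_1)$ of its Birkhoff averages under $T$ is invariant under both maps, and so equals $\int v\dd\PP$. Thus $\cA_1$ and $\cA_2$ are independent. Equivalently, the map $\omega\mapsto(\omega,\omega)$ sends $\PP$ to $\mu\times\nu$, where $\mu$ and $\nu$ are the restrictions of $\PP$ to $\cA_1$ and $\cA_2$. It therefore sends $f\dd\PP$ to a measure with a density $\bar f\in\cB(\mu\times\nu)$, and
\[
\int\varphi f\psi\dd\PP=\av{\varphi\bar f\psi}
\]
whenever $\varphi\ge0$ is $\cA_1$-measurable and $\psi\ge0$ is $\cA_2$-measurable. Let $u$, $v$ be given by Proposition~\ref{p.sinkhorn} applied to $\bar f$, and put $g\coloneqq fe^{-u-v}$ on $\Omega$. The last identity shows that
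\[
\log\smean_{\cA_1,\cA_2}(f)=\log\smean(\bar f)=\int(u+v)\dd\PP,
\qquad
\E(g|\cA_1)=\E(g|\cA_2)=1 .
\]

The two steps of the previous proof now apply. First, for almost every $\omega$,
\[
f(T^iS^j\omega)=g(T^iS^j\omega)\,e^{u(S^j\omega)+v(T^i\omega)}\qquad\text{for all } i,j,
\]
and the averages of $u(S^j\omega)$ and of $v(T^i\omega)$ converge to $\E(u|\cA_2)=\int u\dd\PP$ and $\E(v|\cA_1)=\int v\dd\PP$. So by \eqref{e.homog} it is enough to treat $g$. Second, the $i$-th row of the matrix $(g(T^iS^j\omega))_{i,j<n}$ has mean $R_n(T^i\omega)$, where
\[
R_n\coloneqq\frac1n\sum_{j<n}g\circ S^j\to\E(g|\cA_2)=1\quad\text{a.e.},
\]
and symmetrically for the columns. By Lemma~\ref{l.maker} the defect of this matrix tends to $0$ a.e., and by Corollary~\ref{c.almost} its permanental mean tends to $1$.
\end{proof}

\end{document}
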